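# Bounded Blocking Sets Do Not Yield Polynomial Kernels for Hitting Cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $K_t$-Subgraph Hitting, the task is to destroy all $t$-cliques of a graph with as few vertex deletions as possible. Bougeret, Jansen, and Sau [ICALP 2024] proposed a characterization of the structural parameterizations under which this problem has a polynomial kernel. They conjectured that, for $t\ge 3$ and a hereditary class $\mathcal C$ closed under disjoint union, a polynomial kernel in the size of a modulator to $\mathcal C$ exists exactly when $\mathcal C$ has bounded minimal blocking sets. Assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, we disprove the conjecture for every $t\ge3$. Our counterexample has bounded expansion, and its $t$-cliques form independent pieces of constant size, so the problem is easy on the class itself. For a larger class of bounded degeneracy, the parameterized problem is even $\mathsf{WK}[1]$-hard. We also prove the other direction of the conjecture: bounded blocking sets are necessary for a polynomial kernel.

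## 1 Introduction

A *kernel* for a parameterized problem is a polynomial-time algorithm that replaces an instance by an equivalent one whose size is bounded by a function of the parameter. A central question in parameterized complexity is when this function can be a polynomial.

For vertex-deletion problems, the solution size is often an unnecessarily large parameter. A common alternative is to fix a class $\mathcal C$ on which the problem is easy, and to use the size of a *modulator*, that is, a vertex set $X$ with $G-X\in\mathcal C$. One then wants to know which classes $\mathcal C$ allow a polynomial kernel.

Vertex Cover has polynomial kernels for modulators to forests [12] and to graphs of bounded treedepth [5], and a randomized one for modulators to bipartite graphs [14]. These results share an explanation. A *blocking set* is a set of vertices that lies in no minimum vertex cover, and in all three classes the minimal blocking sets have bounded size. Hols, Kratsch, and Pieterse [11] proved that such a bound is necessary whenever $\mathcal C$ is closed under disjoint union. Bougeret, Jansen, and Sau [3] proved that it is sufficient when $\mathcal C$ is minor-closed. Variants of blocking sets also underlie the dichotomies for hitting cycles and other minors [6, 2, 8], and a similar characterization was conjectured for Component Order Connectivity [9].

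In [4], Bougeret, Jansen, and Sau developed this theory for $K_t$-Subgraph Hitting. Here a blocking set is a family of cliques, each with fewer than $t$ vertices, such that no optimal solution meets all of them. The largest size of a minimal blocking set of $G$ is denoted by $\mathsf{mmbs}_t(G)$. They bounded $\mathsf{mmbs}_t$ in terms of a generalization of elimination distance, derived a polynomial kernel, and conjectured that such a bound is all that matters.

Write $K_t\text{-SH}/\mathcal C$ for $K_t$-Subgraph Hitting parameterized by the size of a given modulator to $\mathcal C$. As usual, statements excluding kernels are made under the assumption $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.

**Conjecture 1.1** ([4, "Further research"]). *Let $t\geq3$, and let $\mathcal C$ be hereditary and closed under disjoint union. Then $K_t\text{-SH}/\mathcal C$ has a polynomial kernel if and only if $\mathsf{mmbs}_t$ is bounded on $\mathcal C$.*

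**Our contribution.** We show that the conjecture fails for every $t$, even for sparse classes whose $t$-cliques have a very simple structure. A *$K_t$-component* of a graph is a connected component of the hypergraph formed by its $t$-cliques.

**Theorem 1.2.** *For every $t\ge3$ there is a hereditary class $\mathcal C_t$, closed under disjoint union, with the following properties.*

1. *$\mathsf{mmbs}_t$ is bounded on $\mathcal C_t$. For $t=3$ it is at most $344$.*
2. *Every $K_t$-component of a graph in $\mathcal C_t$ has at most $5t$ vertices. In particular, $K_t$-Subgraph Hitting is solvable in polynomial time on $\mathcal C_t$.*
3. *$\mathcal C_t$ has bounded expansion.*
4. *$K_t\text{-SH}/\mathcal C_t$ has no polynomial kernel, and no polynomial compression into any language, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

With a weaker sparsity condition, the construction also gives evidence against polynomial Turing kernels. Hermelin et al. [10] conjecture that no $\mathsf{WK}[1]$-hard problem has one.

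**Theorem 1.3.** *For every $t\ge3$ there is a hereditary class $\mathcal D_t\supseteq\mathcal C_t$ of bounded degeneracy, closed under disjoint union and satisfying properties 1 and 2, such that $K_t\text{-SH}/\mathcal D_t$ is $\mathsf{WK}[1]$-hard.*

Two earlier results show limits of blocking sets, and neither applies to Conjecture 1.1.

- Hols, Kratsch, and Pieterse [11] give a class whose minimal blocking sets have size one and on which Vertex Cover is itself intractable. That example relies on the class not being hereditary, and it is the reason for the hypotheses of the conjecture.
- Ghazy, Greilhuber, and Hartmann [8] give a minor-closed class that has small minimal blocking sets for Feedback Vertex Set but allows no polynomial kernel. Those blocking sets consist of single vertices, so they miss the constraints that a modulator places on paths. As shown in [8], adding these constraints restores the characterization for minor-closed classes.

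In our setting the class is hereditary, the problem is tractable on it, and $\mathsf{mmbs}_t$ already accounts for every constraint that a modulator can impose. The failure has a different cause: blocking sets only describe *optimal* solutions of $G-X$, and our lower bound is built from solutions that are slightly too expensive.

Finally, we record what does hold. Part (a) below is the "only if" direction of the conjecture, which was anticipated in [4]. Part (b) shows that our problems are fixed-parameter tractable, so they do have kernels of exponential size.

**Proposition 1.4.** *Let $t\ge3$.*

*(a) Let $\mathcal C$ be closed under disjoint union and contain a graph with a minimal blocking set of size $d\ge3$. Then $K_t\text{-SH}/\mathcal C$ has no compression of size $O(|X|^{d-\varepsilon})$ for any $\varepsilon>0$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

*(b) Let $\mathcal C$ be a hereditary class with bounded $\mathsf{mmbs}_t$ on which $K_t$-Subgraph Hitting is solvable in polynomial time. Then $K_t\text{-SH}/\mathcal C$ is solvable in time $2^{O(|X|)}n^{O(1)}$.*

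**Organization of the paper.** Section 2 explains the construction informally, and Section 3 contains the definitions and the cited results. In Section 4 we build the graphs and bound their blocking sets. Section 5 proves Theorems 1.2 and 1.3, and Section 6 proves Proposition 1.4. Open problems are listed in Section 7.

## 2 Overview of the construction

**Warming up with a chain of triangles.** Let $t=3$. Take $m$ disjoint triangles, each with an entry vertex and a different exit vertex, and join each exit to the next entry. A modulator can force a solution to cover these joining edges. If an optimal solution contains the first entry, then it misses the first exit, so it contains the second entry, and so on. The chain thus carries a signal over any distance.

Its weakness, for our purposes, is that it has a minimal blocking set of size $m+1$: the first entry, the last exit, and the joining edges. We need a graph that carries signals while no induced subgraph of it has such a blocking set.

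**Passing a signal only at a price.** One could try a gadget that passes the signal only after the solution has overpaid by one vertex. The difficulty is heredity. If we delete the extra vertex from the graph, the overpaying solution tends to become optimal, and the chain reappears.

We overcome this with a graph on 15 vertices. It contains two edges whose only role is to create extra triangles, and these triangles cannot be removed from an induced subgraph without breaking the path of the signal. Once the signal has passed, they make a cheaper solution available in which the output is recovered. As a result, in every induced subgraph, the output can be added to an optimal solution without disturbing the inputs (Lemma 4.2). Blocking sets therefore never extend beyond neighboring gadgets (Theorem 4.8).

**Amplification and addressing.** From this graph we build a *cell*. When all its inputs are forced into the solution, a cell costs one extra vertex, and keeping its output costs a second one. A solution could stop the signal by paying for this second vertex. We make that unprofitable by feeding each input from two identical cells.

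Arranged along a binary tree, the cells recognize an address chosen by the modulator. The number of activated cells is exponential in the height of the tree, but it is tiny compared with the number of addresses. A small modulator can thus look up entries in a large table. The idea of selecting among many options at a small cost is inspired by the log-cost selection formulas of Kratsch and Wahlström [13].

## 3 Preliminaries

Fix $t\ge3$. A *solution* of a graph $G$ is a vertex set meeting every $t$-clique, and $\mathsf{opt}(G)$ is the minimum size of a solution. A solution of that size is *optimal*. Each vertex $v$ of an optimal solution $S$ has a *private* $t$-clique, that is, one that meets $S$ only in $v$.

For a family $\mathcal B$ of nonempty cliques with at most $t-1$ vertices each, $\mathsf{opt}(G,\mathcal B)$ is the minimum size of a solution meeting every member of $\mathcal B$. The family is a *blocking set* if $\mathsf{opt}(G,\mathcal B)>\mathsf{opt}(G)$. Thus $\mathsf{mmbs}_t(G)\le d$ if and only if every blocking set has a blocking subfamily with at most $d$ members.

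Section 4 of [4] uses a formally more general definition. It allows a side family $\mathcal F$ with $\mathsf{opt}(G,\mathcal F)=\mathsf{opt}(G)$, and considers minimal families $\mathcal B$ with $\mathsf{opt}(G,\mathcal F\cup\mathcal B)>\mathsf{opt}(G)$. This gives the same value of $\mathsf{mmbs}_t(G)$, because every minimal blocking set contained in $\mathcal F\cup\mathcal B$ includes all of $\mathcal B$.

A *compression* is like a kernel, except that its output may be an instance of any fixed language. We use four known results.

**Proposition 3.1** ([1, Theorem 6 of the arXiv version]). *Let $L$ be NP-hard, let $Q$ be a parameterized problem, and let $d>0$. Suppose that any $N$ instances of $L$ of size at most $s$, equivalent under a fixed polynomial equivalence relation, can be combined in polynomial time into an instance of $Q$ that expresses their OR and has parameter $O(N^{1/d}s^{O(1)})$. Then $Q$ has no compression of size $O(p^{d-\varepsilon})$ in its parameter $p$, for any $\varepsilon>0$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

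**Proposition 3.2** ([10]). *The problem of finding a $k$-clique in an $n$-vertex graph, parameterized by $k\log n$, is $\mathsf{WK}[1]$-complete under polynomial parameter transformations.*

**Proposition 3.3** ([7]). *For $d\ge3$ and $\varepsilon>0$, $d$-CNF-SAT on $n$ variables has no compression of size $O(n^{d-\varepsilon})$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

Given a linear order of the vertices, $v'$ is *weakly $r$-reachable* from $v$ if some path of length at most $r$ from $v$ to $v'$ has $v'$ as its smallest vertex.

**Proposition 3.4** ([15]). *A class has bounded expansion if and only if there is a function $f$ such that, for every $r$, every graph of the class has an order in which at most $f(r)$ vertices are weakly $r$-reachable from each vertex.*

## 4 Networks and their blocking sets

### 4.1 The core

**Definition 4.1 (core).** The *core* $W$ is the graph on 15 vertices consisting of:

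- two edges $a_1h_1$ and $a_2h_2$;
- three triangles $T_1=\{p,q_1,q_2\}$, $T_2=\{r_1,u,s_1\}$ and $T_3=\{r_2,b,s_2\}$;
- the four edges $pr_1$, $ur_2$, $q_1u$ and $q_2b$;
- two nonadjacent *hubs* $z_1,z_2$, each adjacent to exactly $a_1,h_1,a_2,h_2,u,q_1,q_2,b$.

The neighborhood of a hub induces exactly five edges, which we call *hub edges*:
$$a_1h_1,\qquad a_2h_2,\qquad uq_1,\qquad q_1q_2,\qquad q_2b.$$
The triangles of $W$ are $T_1,T_2,T_3$ and those formed by a hub and a hub edge. In particular, $W$ has no $K_4$. Each of $r_1,s_1,r_2,s_2,p$ lies in only one triangle.

The following lemma is the heart of the paper.

**Lemma 4.2 (exchange in the core).** *Let $W'$ be an induced subgraph of $W$, and let $J,J'$ be minimum triangle hitting sets of $W'$ with $b\in J'$. Then $W'$ has a minimum triangle hitting set $J''$ that contains $b$, contains $J\cap\{a_1,a_2\}$, and meets every clique that meets both $J$ and $J'$.*

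*Proof.* If $b\in J$, take $J''=J$. If $J\cap\{a_1,a_2\}=\emptyset$, take $J''=J'$. So assume that $b\notin J$ and that $a_j\in J$ for some $j$.

A minimum hitting set contains either all hubs of $W'$ or none of them. Indeed, if it misses one hub, then it covers every hub edge of $W'$, so the other hub has no private triangle. The private triangle of $a_j$ contains a hub outside $J$. Hence $W'$ has a hub, $J$ contains no hub, and $J$ covers all hub edges of $W'$.

**Case 1: $J'$ contains no hub.** Let $L=\{a_1,h_1,a_2,h_2\}$ and $L'=T_1\cup T_2\cup T_3$. A set without hubs hits all triangles exactly when it covers the hub edges of $W'$ and meets each $T_i$ contained in $W'$. Each of these conditions concerns only $L$ or only $L'$. Hence
$$J''=(J\cap L)\cup(J'\cap L')$$
is a minimum hitting set, and it contains the required vertices. There are no edges between $L$ and $L'$, so every clique avoids one of these two sets. If a clique meets both $J$ and $J'$, it therefore meets $J\cap L$ or $J'\cap L'$.

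**Case 2: $J'$ contains all hubs of $W'$.** The private triangle of a non-hub vertex of $J'$ is then one of $T_1,T_2,T_3$. Applied to $b$, this gives $T_3\subseteq V(W')$ and $J'\cap T_3=\{b\}$. Since $b\notin J$, the set $J$ contains some $x\in\{r_2,s_2\}$. This vertex lies in no other triangle, so
$$J_1=(J\setminus\{x\})\cup\{b\}$$
is a minimum hitting set. We are done unless some clique meets $J$ and $J'$ but misses $J_1$. Such a clique contains $x$, and it also contains a vertex of $J'$ outside $T_3$. The only edge from $\{r_2,s_2\}$ that leaves $T_3$ is $r_2u$. So every such clique contains $u$, and $u\in J'\setminus J$.

The private triangle of $u$ now gives $T_2\subseteq V(W')$ and $J'\cap T_2=\{u\}$. Thus $J$ contains some $x'\in\{r_1,s_1\}$, and
$$J_2=(J_1\setminus\{x'\})\cup\{u\}$$
is a minimum hitting set. We claim that $J''=J_2$ works.

Suppose that a clique meets $J$ and $J'$ but misses $J_2$. It does not contain $u$, so it meets $J_1$, necessarily in $x'$. It also contains a vertex of $J'$ outside $T_2$. This forces $x'=r_1$ and $p\in J'$, and the private triangle of $p$ gives $T_1\subseteq V(W')$.

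Both hub edges $uq_1$ and $q_2b$ are now present in $W'$. Since $u,b\notin J$, we get $q_1,q_2\in J$. Every triangle through $q_1$ contains $q_2$ or $u$, and the only triangle through $r_1$ contains $u$. Hence $(J\setminus\{q_1,r_1\})\cup\{u\}$ hits all triangles and is smaller than $J$, a contradiction. ∎

### 4.2 Cells

**Definition 4.3 (cell).** The *filter* is obtained from $W$ by adding $t-3$ *padding sets*. Each is an independent set of five vertices, completely joined to $W$ and to the other padding sets.

A *cell* consists of a filter and two further cliques of size $t+1$, called *gates*. For $j\in\{1,2\}$, gate $j$ has three distinguished vertices $\alpha_j,\beta_j,c_j$, and we add the edge $c_ja_j$.

The *left inputs* of the cell are $\alpha_1,\alpha_2$, its *right inputs* are $\beta_1,\beta_2$, and its *output* is $b$. Its six *control edges* are
$$c_1a_1,\qquad c_2a_2,\qquad z_1q_1,\qquad z_2q_2,\qquad pr_1,\qquad ur_2.$$

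The edges $c_ja_j$ lie in no triangle, so every $t$-clique of a cell lies in a gate or in the filter. Since $W$ has no $K_4$, a $t$-clique of the filter consists of a triangle of $W$ and one vertex from each padding set. The filter has $5t$ vertices, and the cell has $7t+2$.

**Lemma 4.4 (exchange in a cell).** *Let $C$ be an induced subgraph of a cell, and let $J,J'$ be optimal solutions of $C$ with $b\in J'$. Then $C$ has an optimal solution $J''$ that contains $b$, contains every input in $J$, and meets every clique that meets both $J$ and $J'$.*

*Proof.* Let $F$ and $W'$ be the parts of the filter and of the core that are present in $C$. The optimal solutions of $C$ are the unions of optimal solutions of $F$ and of the two gates, restricted to $C$. Write $J_F=J\cap V(F)$ and $J'_F=J'\cap V(F)$.

We first find an optimal solution $J''_F$ of $F$ that contains $b$ and $J\cap\{a_1,a_2\}$, and that meets every clique of $F$ meeting both $J_F$ and $J'_F$. If $J\cap\{a_1,a_2\}=\emptyset$, take $J''_F=J'_F$.

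Otherwise, both $J_F$ and $J'_F$ contain a vertex of $W'$. A set is a solution of $F$ exactly when it hits all triangles of $W'$ or contains all that remains of some padding set. By optimality, $J_F$ and $J'_F$ are therefore minimum triangle hitting sets of $W'$. Lemma 4.2 gives $J''_F$. It handles all cliques of $F$, because the intersection of a clique with $W'$ is again a clique.

Let $J''$ agree with $J$ on the gates and with $J''_F$ on $F$. It remains to check the cliques that meet $J$ and are not contained in $F$. Such a clique lies in a gate or is an edge $c_ja_j$. In both cases $J''$ retains the vertices in which $J$ meets it. ∎

The next lemma shows that a cell does transmit a signal when one extra vertex is paid. Call a solution of a cell *controlled* if it covers the six control edges.

**Lemma 4.5 (costs of a cell).**

1. *Every solution of a cell has at least $9$ vertices.*
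2. *For each side, left or right, there is a controlled solution of size $9$ that contains the output and both inputs on that side.*
3. *There is a controlled solution of size $10$ that contains all four inputs.*
4. *A controlled solution containing all four inputs has at least $10$ vertices, and at least $11$ if it contains the output.*

*Proof.* Each gate requires two vertices. The five triangles $\{z_1,a_1,h_1\}$, $\{z_2,a_2,h_2\}$, $T_1$, $T_2$, $T_3$ are disjoint and extend to five disjoint $t$-cliques of the filter. This proves (1).

For (2), take $\{c_1,c_2,z_1,z_2,p,u,b\}$ together with $\{\alpha_1,\alpha_2\}$ or $\{\beta_1,\beta_2\}$. For (3), take the four inputs together with $\{a_1,a_2,q_1,q_2,r_1,r_2\}$. For (4), note that the six control edges are pairwise disjoint and contain neither an input nor the output. ∎

### 4.3 Networks have bounded minimal blocking sets

**Definition 4.6 (network).** A *network* is obtained from disjoint cells by adding edges called *wires*, each joining the output of one cell to an input of another. Every input is on at most two wires, and no output is wired to both a left and a right input of the same cell. We let $\mathcal D_t$ be the class of all induced subgraphs of networks.

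The class $\mathcal D_t$ is hereditary and closed under disjoint union. Its degeneracy is bounded, since cells have constant size and every wire can be charged to its input.

**Observation 4.7.** *No wire lies in a triangle. Hence every clique of a network is a wire or lies in a cell, and every $K_t$-component has at most $5t$ vertices.*

*Proof.* Suppose that a wire from an output $b$ to an input $\alpha$ forms a triangle with a vertex $v$. If $v$ is in the cell of $\alpha$, then $bv$ is a wire. So $v$ is the other input of the gate of $\alpha$, which Definition 4.6 excludes. Otherwise $\alpha v$ is a wire and $v$ is an output, but no two outputs are adjacent. ∎

Let $\gamma_t$ be the number of nonempty cliques with at most $t-1$ vertices in a cell. For $t=3$, a cell has 23 vertices and 45 edges, so $\gamma_3=68$.

**Theorem 4.8.** *Every $G\in\mathcal D_t$ satisfies $\mathsf{mmbs}_t(G)\le5\gamma_t+4$.*

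*Proof.* By the cells of $G$ we mean the intersections of $G$ with the cells of a network in which it is induced. By Observation 4.7, a set is an optimal solution of $G$ exactly when it restricts to an optimal solution of every cell.

Let $\mathcal B$ be a blocking set of $G$. For a cell $C$, let $\mathcal B_C$ consist of the members of $\mathcal B$ inside $C$, so that $|\mathcal B_C|\le\gamma_t$. All other members of $\mathcal B$ are wires. We use three terms:

- a *good set* of $C$ is an optimal solution of $C$ that meets every member of $\mathcal B_C$;
- $C$ is *stuck* if none of its good sets contains its output;
- an input is *demanded* if a wire in $\mathcal B$ joins it to the output of a stuck cell.

We claim that some cell has no good set containing all its demanded inputs. Suppose instead that every cell $C$ has such a set $J_C$. If $C$ is not stuck, it also has a good set containing its output. Lemma 4.4 then allows us to choose $J_C$ so that it contains the output as well.

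The union of the sets $J_C$ is an optimal solution of $G$ that meets every member of every $\mathcal B_C$. It meets a wire of $\mathcal B$ at the output if the cell of that output is not stuck, and at the input otherwise. This contradicts the fact that $\mathcal B$ is blocking, and proves the claim.

Let $C$ be a cell given by the claim. For each of its at most four demanded inputs, choose a wire of $\mathcal B$ that joins it to a stuck cell $C'$. Let $\mathcal B'$ consist of $\mathcal B_C$, the chosen wires, and the families $\mathcal B_{C'}$ of the chosen cells. Then $|\mathcal B'|\le5\gamma_t+4$.

An optimal solution meeting all of $\mathcal B'$ restricts to a good set of each chosen $C'$, so it avoids their outputs. It must then contain every demanded input of $C$. But it also restricts to a good set of $C$, which is impossible. Hence $\mathcal B'$ is blocking. ∎

## 5 Hardness results

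### 5.1 Lookup networks

Let $\Sigma$ be an alphabet with at least two letters. Let $\Lambda$ be a rooted tree in which every internal node has a left and a right child, with leaves numbered $1,\dots,m$ from left to right, where $m\ge2$. For a node $\nu$, let $P(\nu)$ be the set of leaves below it and let $d(\nu)$ be its depth. Put
$$e(\Lambda)=\sum_{\nu\text{ internal}}2^{d(\nu)}.$$

**Definition 5.1 (lookup network).** The *lookup network* of $(\Lambda,\Sigma)$ has a cell $C(\nu,w,\iota)$ for every internal node $\nu$, every word $w\in\Sigma^{P(\nu)}$ and every string $\iota\in\{0,1\}^{d(\nu)}$.

Suppose that the left child $\nu'$ of $\nu$ is internal, and let $w'$ be the restriction of $w$ to $P(\nu')$. Then both left inputs of $C(\nu,w,\iota)$ are wired to the outputs of $C(\nu',w',\iota0)$ and $C(\nu',w',\iota1)$. The right child and the right inputs are treated in the same way.

This is a network with at most $|\Sigma|^m e(\Lambda)$ cells. It has one *root cell* for each word in $\Sigma^m$. Exactly $e(\Lambda)$ of its cells have a word that is a restriction of a given word in $\Sigma^m$.

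Call $\Lambda$ a *comb* if every right child is a leaf. Let $\mathcal C_t$ be the class of induced subgraphs of disjoint unions of lookup networks of combs, over all $m$ and all alphabets. It is a hereditary subclass of $\mathcal D_t$, closed under disjoint union.

**Lemma 5.2.** *The class $\mathcal C_t$ has bounded expansion.*

*Proof.* The condition in Proposition 3.4 is preserved by induced subgraphs and disjoint unions, so we consider a single lookup network of a comb.

Its cells correspond to pairs $(w,\iota)$ with $w\in\Sigma^i$ and $\iota\in\{0,1\}^{m-i}$, where $2\le i\le m$. We call $i$ the *level*. Crossing a wire either appends a letter to $w$ and removes the last bit of $\iota$, or does the reverse. Order the vertices by nondecreasing level.

Let a vertex in the cell $(w',\iota')$ of level $i'$ be weakly $r$-reachable from a vertex in the cell $(w,\iota)$ of level $i$. Then $i-r\le i'\le i$, and the witnessing path stays between levels $i'$ and $i+r$. Since it never goes below level $i'$, the word $w'$ is the prefix of $w$ of length $i'$. Since it never goes above level $i+r$, the strings $\iota$ and $\iota'$ share their first $\max\{0,m-i-r\}$ bits.

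As $|\iota'|\le m-i+r$, there are at most $4^r$ possible cells for each value of $i'$. So at most $(7t+2)(r+1)4^r$ vertices are weakly $r$-reachable. ∎

### 5.2 The reduction

**Lemma 5.3.** *Let $\Gamma$ be a graph with vertex set $\Sigma^\ell$, let $k\ge2$, and let $\Lambda$ have $2\ell$ leaves. In time polynomial in $k$, $\ell$, $|\Sigma|^\ell$ and $e(\Lambda)$, one can construct a graph $G$, a set $X\subseteq V(G)$ and an integer $\kappa$ such that:*

1. *$G-X$ is a disjoint union of lookup networks of $(\Lambda,\Sigma)$;*
2. *$|X|=O_t\big(k^3\ell\,|\Sigma|\,e(\Lambda)\big)$;*
3. *$\mathsf{opt}(G)\le\kappa$ if and only if $\Gamma$ has a $k$-clique.*

*Proof.* For every pair $1\le i<j\le k$, take a copy $R_{ij}$ of the lookup network. Let $R$ be their disjoint union, and let $n_0$ be its number of cells. Put
$$E=\binom k2e(\Lambda),\qquad M=E+1,\qquad \Delta=k\ell(|\Sigma|-1)M+E,\qquad \kappa=9n_0+\Delta.$$
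The graph $G$ consists of $R$ and a modulator $X$ with three kinds of vertices.

*Selectors.* For every $(i,x)\in[k]\times[\ell]$, add a complete multipartite graph with one part of size $M$ for each letter of $\Sigma$. It will select the $x$-th letter of the $i$-th vertex of the clique.

In $R_{ij}$, leaf $x$ of $\Lambda$ *refers to* selector $(i,x)$ if $x\le\ell$, and to selector $(j,x-\ell)$ otherwise. Suppose that the left child of $\nu$ is the leaf $x$. Then join both left inputs of each cell $C(\nu,w,\iota)$ to the whole part $w_x$ of the selector to which $x$ refers. Do the same on the right.

*Non-edges.* Add an independent set $Y$ of size $M$. Join it to the output of every root cell whose word $vv'$, with $v,v'\in\Sigma^\ell$, does not describe an edge of $\Gamma$. This includes the words with $v=v'$.

*Guards.* To *guard* a vertex set $U$, we add $t-2$ independent sets of size $\Delta+1$, completely joined to each other and to $U$. We guard eight sets:

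- for each of the six control edges, the set of endpoints of all its copies;
- the set of all selector vertices, vertices of $Y$, outputs and left inputs;
- the set of all selector vertices, vertices of $Y$, outputs and right inputs.

Call an edge *guarded* if it lies inside one of these eight sets. The guarded edges are exactly the control edges, the wires, and the edges that are incident with a selector or with $Y$ and have no endpoint in a guard.

Statement 1 holds by construction. Statement 2 follows from $|X|=k\ell|\Sigma|M+M+8(t-2)(\Delta+1)$. We now prove statement 3.

**Claim 5.4.** *A set $S$ of size at most $\kappa$ is a solution of $G$ if and only if it restricts to a solution of every cell and covers every guarded edge.*

*Proof of the claim.* A solution has at least $9n_0$ vertices in $R$, so at most $\Delta$ in $X$. It therefore misses a vertex in each independent set of each guard. Together with such vertices, an uncovered guarded edge would form a $t$-clique.

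Conversely, different guards are nonadjacent. So a $t$-clique with a guard vertex has at least two vertices in the corresponding guarded set, and contains a guarded edge. Any other $t$-clique that meets $X$ has a vertex in a selector or in $Y$, and also contains a guarded edge. The remaining $t$-cliques lie in cells by Observation 4.7. ◁

Given words $v_1,\dots,v_k\in\Sigma^\ell$, call a cell $C(\nu,w,\iota)$ of $R_{ij}$ *true* if $w$ is the restriction of the concatenation $v_iv_j$ to $P(\nu)$. There are exactly $E$ true cells.

**From a clique to a solution.** Let $v_1,\dots,v_k$ form a clique of $\Gamma$. From selector $(i,x)$, put into $S$ all parts except the one for the $x$-th letter of $v_i$. In every true cell, take the controlled solution of size 10 from Lemma 4.5(3).

If a cell of $R_{ij}$ is not true, its word differs from $v_iv_j$ at a leaf below one of the two children of its node. Choose such a child. By Lemma 4.5(2), take a controlled solution of size 9 that contains the output and both inputs on the *other* side. Altogether $|S|=\kappa$.

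All control edges and all edges inside selectors are covered. The edges at $Y$ are covered because they lead to outputs of cells that are not true. Finally, an input outside $S$ lies on a side where the word of its cell differs from $v_iv_j$. Its guarded edges thus lead to outputs of cells that are not true, or to a selector part contained in $S$. By Claim 5.4, $S$ is a solution.

**From a solution to a clique.** Let $S$ be a solution of size at most $\kappa$. By Claim 5.4, it is controlled on every cell, and it contains all but at most one part of each selector. This already accounts for $\kappa-E$ vertices.

Since $M>E$, the set $S$ contains neither all of $Y$ nor an entire selector. So each selector has exactly one part not contained in $S$. These parts spell words $v_1,\dots,v_k$, which determine the true cells. Every cell has at least 9 vertices in $S$ and there are $E$ true cells, so
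$$\sum_{C\text{ true}}\big(|S\cap C|-10\big)\le0. \tag{1}$$

The true cells of $R_{ij}$ form a rooted tree, in which the children of a cell are the cells wired to its inputs. Indeed, these children are true, and every true cell other than the root cell is wired to the inputs of exactly one true cell. For a true cell $C$, let $\varphi(C)$ be the sum of $|S\cap C'|-10$ over $C'=C$ and all descendants $C'$ of $C$.

**Claim 5.5.** *Every true cell $C$ satisfies $\varphi(C)\ge0$. If its output belongs to $S$, then $\varphi(C)\ge1$.*

*Proof of the claim.* We use induction from the bottom of the tree. If all four inputs of $C$ are in $S$, both statements follow from Lemma 4.5(4) and the induction hypothesis.

Suppose that some input is outside $S$. The child of the node of $C$ on that side cannot be a leaf, since the input would then have a guarded edge to a selector vertex outside $S$. So the input is wired to two children of $C$, and both their outputs are in $S$. By induction each of them has $\varphi\ge1$, and any other child has $\varphi\ge0$. As $|S\cap C|\ge9$, we obtain $\varphi(C)\ge-1+2=1$. ◁

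The left side of (1) is the sum of $\varphi$ over the true root cells. By Claim 5.5, none of their outputs is in $S$. Some vertex of $Y$ is outside $S$, so none of these outputs is adjacent to $Y$. Hence $v_iv_j$ describes an edge of $\Gamma$ for all $i<j$, and $v_1,\dots,v_k$ form a $k$-clique. ∎

### 5.3 Proofs of the main theorems

*Proof of Theorem 1.2.* Property 1 follows from Theorem 4.8, since $5\gamma_3+4=344$. Property 2 follows from Observation 4.7, as we can compute the $K_t$-components and solve each one by brute force. Property 3 is Lemma 5.2.

For property 4, fix an integer $\ell\ge1$. Consider $N$ instances of Clique with the same number $n$ of vertices and the same target $k$, where $2\le k\le n$. Instances outside this range are trivial and can be solved directly. The disjoint union of the $N$ graphs has a $k$-clique if and only if one of them does.

Choose an alphabet with $|\Sigma|=\lceil(Nn)^{1/\ell}\rceil$. Add isolated vertices to the union, and identify its vertex set with $\Sigma^\ell$. Apply Lemma 5.3 to the comb with $2\ell$ leaves, for which $e(\Lambda)<4^\ell$. In polynomial time we obtain an instance of $K_t\text{-SH}/\mathcal C_t$ that expresses the OR of the given instances and satisfies
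$$|X|=O_{t,\ell}\big(N^{1/\ell}n^4\big).$$
By Proposition 3.1, there is no compression of size $O(|X|^{\ell-\varepsilon})$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. The class $\mathcal C_t$ does not depend on $\ell$, so this excludes every polynomial. ∎

*Proof of Theorem 1.3.* The structural properties of $\mathcal D_t$ were proved in Section 4.3. Let $(\Gamma,k)$ be an instance of Clique with $n$ vertices and $2\le k\le n$. Take $\Sigma=\{0,1\}$ and $\ell=\lceil\log_2n\rceil$, and pad $\Gamma$ with isolated vertices.

Let $\Lambda$ have $2\ell$ leaves and height $\lceil\log_2(2\ell)\rceil$. Then $e(\Lambda)\le4\ell^2$. Lemma 5.3 gives, in polynomial time, an equivalent instance of $K_t\text{-SH}/\mathcal D_t$ with $|X|=O_t((k\log n)^3)$. This is a polynomial parameter transformation from the problem of Proposition 3.2. ∎

## 6 What blocking sets do imply

The reduction for part (a) adapts the one given for Vertex Cover in [11].

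*Proof of Proposition 1.4(a).* Let $H\in\mathcal C$ have a minimal blocking set $\{B_1,\dots,B_d\}$. Consider a $d$-CNF formula with $n$ variables and $m$ clauses. We may assume that each clause lists exactly $d$ literals, possibly with repetitions, and has no complementary pair.

For each variable $x$, create a complete bipartite graph with sides $\{x^1,\dots,x^d\}$ and $\{\bar x^1,\dots,\bar x^d\}$. Extend each of its $d^2$ edges to a $t$-clique with new vertices. Any vertex lies in at most $d$ of these cliques. Hitting them all therefore requires $d$ vertices, and the only sets of that size that do so are the two sides.

For each literal $\lambda$ and each $i\in[d]$, extend $\lambda^i$ with new vertices to a clique $Q_\lambda^i$ of size $t-|B_i|$. Let $X$ consist of all vertices created so far, so that $|X|=O_{d,t}(n)$.

For each clause $(\lambda_1\vee\dots\vee\lambda_d)$, add a copy of $H$, and completely join its clique $B_i$ to $Q^i_{\lambda_i}$ for every $i$. These $d$ cliques of $X$ are disjoint and pairwise nonadjacent. So the only $t$-cliques meeting both this copy and $X$ are the sets $B_i\cup Q^i_{\lambda_i}$.

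A solution of size at most $dn+m\cdot\mathsf{opt}(H)$ consists of one side for each variable and an optimal solution in each copy of $H$. Declare the literals of the chosen sides true. In each copy, the solution must meet $B_i$ whenever $\lambda_i$ is false. Since the blocking set is minimal, an optimal solution can do this exactly when some $\lambda_i$ is true. Thus a solution of that size exists if and only if the formula is satisfiable, and Proposition 3.3 applies. ∎

*Proof of Proposition 1.4(b).* Let $d$ bound $\mathsf{mmbs}_t$ on $\mathcal C$, and let $R=G-X$. Try every possible intersection $S_X$ of a solution with $X$, discarding those for which $X\setminus S_X$ contains a $t$-clique. Let $\mathcal F$ consist of the sets $K\cap V(R)$, where $K$ is a $t$-clique of $G-S_X$ that meets $X$. We need $\mathsf{opt}(R,\mathcal F)$, and only when it is at most $\mathsf{opt}(R)+|X|$, since this is an upper bound on $\mathsf{opt}(G)$.

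We branch on sets $D\subseteq V(R)$, starting from $D=\emptyset$. The *value* of $D$ is $|D|+\mathsf{opt}(R-D)$. Among the members of $\mathcal F$ missed by $D$, search for a blocking set of $R-D$ with at most $d$ members. This takes polynomial time: a candidate is tested by trying all ways to delete one vertex from each of its members, and $\mathcal C$ is hereditary.

If there is no such blocking set, then $D$ extends to a solution meeting all of $\mathcal F$ whose size equals the value of $D$. No solution containing $D$ is smaller. Otherwise, branch into the at most $(t-1)^d$ ways to add to $D$ one vertex from each member of the blocking set found. Each branch increases the value by at least one, so the search can stop at depth $|X|$. ∎

## 7 Further research

Heredity and bounded blocking sets do not suffice for a polynomial kernel for hitting cliques, even together with sparsity and a polynomial-time algorithm on the class. Our results leave the following questions open.

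**Vertex Cover.** The control edges and the wires impose constraints only when the modulator asks for them. For $t=2$, every edge is already a constraint, so our construction has no direct analogue. Does the statement of Conjecture 1.1 hold for Vertex Cover?

**Stronger hypotheses on the class.** Lemma 4.2 depends on the edges $q_1u$ and $q_2b$, which cannot be removed from an induced subgraph while keeping their endpoints. Closing $\mathcal C_t$ under arbitrary subgraphs produces long chains of cliques, as in Section 2, and hence unbounded blocking sets. For $t\ge3$, does the conjecture hold for subgraph-closed classes, or for hereditary classes that exclude a fixed minor?

**A replacement for $\mathsf{mmbs}_t$.** A correct characterization has to take suboptimal solutions of $G-X$ into account. One natural quantity is the maximum size of a minimal family $\mathcal B$ with $\mathsf{opt}(G,\mathcal B)>\mathsf{opt}(G)+j$. For a hereditary class with bounded $\mathsf{mmbs}_t$, the branching in Section 6 bounds it by $2^{O(j+1)}$. Does a bound polynomial in $j$ imply a polynomial kernel?
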